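\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\torus{{\mathbb T^d_N}}
\def\range{{\mathcal I^u_N}}
\def\mix{t_{\mathrm{mix}}}
\def\B{{\mathrm B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mixing time on the range of the random walk on tori]
{A short proof of diffusive mixing on the range of the random walk on tori}
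\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Run a simple random walk for $uN^d$ steps on the discrete torus
  $(\Z/N\Z)^d$, where $d\geq 3$ and $u>0$. \v{C}ern\'y and Sapozhnikov showed
  that the graph of visited vertices has mixing time of order $N^2$, except
  with probability $Ce^{-(\log N)^2}$. We give a short, self-contained proof
  that uses neither renormalization nor random interlacements, and that lowers
  the exceptional probability to $Ce^{-N^\delta}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 3$ and $u>0$. Let $(X_t)_{t\geq0}$ be the simple random walk on
$\torus=(\Z/N\Z)^d$ with $X_0$ uniformly distributed, and put
\[
  \range=\{X_0,\dots,X_n\},\qquad n=\lfloor uN^d\rfloor .
\]
Subsets of the torus, $\range$ among them, are identified with the subgraphs
they induce. This note concerns the time that a second random walk, moving on
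$\range$, needs to reach equilibrium.

The lazy walk on a finite connected graph $G$ stays put with probability
$\frac12$ and otherwise jumps to a uniformly chosen neighbor. With $p_t$
denoting its $t$-step transition probabilities and $\pi$ its stationary
distribution, the (uniform) \emph{mixing time} of $G$ is
\[
  \mix(G)=\min\left\{t~:~\left|\frac{p_t(x,y)}{\pi(y)}-1\right|\leq\frac14
  \text{ for all }x,y\in G\right\}.
\]
We prove the following.

\begin{theorem}\label{thm:mixing}
  For $d\geq3$ and $u>0$ there are $\delta=\delta(d)>0$, $c=c(d,u)>0$ and
  $C=C(d,u)<\infty$ such that, for every $N\in\N$,
  \[
    \P\left[cN^2\leq\mix(\range)\leq CN^2\right]\geq1-Ce^{-N^\delta}.
  \]
\end{theorem}

Procaccia and Shellef \cite[Theorem~2.2]{PS} obtained the upper bound up to an
arbitrarily iterated logarithm. The order $N^2$ is due to \v{C}ern\'y and
Sapozhnikov \cite[Theorem~1.1]{CS}, whose result is Theorem~\ref{thm:mixing}
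with $e^{-(\log N)^2}$ in place of $e^{-N^\delta}$. They point out that a
stretched exponential rate is beyond their method. Both papers bound the mixing
time through an isoperimetric inequality for $\range$, proved by multiscale
renormalization. The proof in \cite{CS} draws on the isoperimetric theory of
\cite{Sap}, the coupling with random interlacements of \cite{CT}, the
renormalization estimates of \cite{DRS}, and the connectivity estimates of
\cite{CP,TW}. None of these results is used here.

\bigskip

In place of isoperimetry we establish a Sobolev inequality. For a graph $G$ with
edge set $E(G)$ and $f:G\to\R$, let
\[
  \D_G(f)=\sum_{\{x,y\}\in E(G)}(f(x)-f(y))^2,
  \qquad\text{and set}\qquad s=\frac{2d}{d-1}.
\]

\begin{theorem}\label{thm:sobolev}
  For $d\geq3$ and $u>0$ there are $\delta=\delta(d)>0$, $c=c(d,u)>0$ and
  $C=C(d,u)<\infty$ such that, for every $N\in\N$, the graph $G=\range$
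  satisfies
  \begin{equation}\label{eq:sobolev}
    |G|\geq cN^d\quad\text{and}\quad
    \min_{m\in\R}\|f-m\|_{\ell^s(G)}^2\leq CN\,\D_G(f)
    \quad\text{for all }f:G\to\R
  \end{equation}
  with probability at least $1-Ce^{-N^\delta}$.
\end{theorem}

The idea is to extend $f$ to the whole torus and use the Sobolev inequality
there. The extension has a large gradient where $\range$ is poorly connected. But
any exponent $s>2$ suffices for mixing, and this leaves room for H\"older's
inequality, after which the poorly connected places enter only through one
spatial average. We never need to know how they are arranged, which is what
renormalization is used for in \cite{PS,CS}.

The ingredients have precedents. Armstrong and Dario
\cite[Proposition~3.4]{AD} transfer the Sobolev inequality to Bernoulli
percolation clusters by extending functions to the full lattice. Andres,
Deuschel and Slowik \cite[Proposition~3.5]{ADS} use H\"older's inequality to
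absorb degenerate weights. Proving local connectivity by growing a cluster with
fresh pieces of trajectory follows R\'ath and Sapozhnikov
\cite[Proposition~1]{RS}; for the torus see \cite{PS} and
\cite[Section~8]{CP}. Our version of that argument needs only first moments.

Section~\ref{sec:prelim} reduces \eqref{eq:sobolev} to a bound on the spatial
average and records a hitting estimate. Theorem~\ref{thm:sobolev} is proved in
Section~\ref{sec:sobolev} and Theorem~\ref{thm:mixing} in
Section~\ref{sec:mixing}. We quote three classical facts: the isoperimetric
inequality for the grid, the Gaussian bounds for simple random walk on $\Z^d$,
and Azuma's inequality.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on
$d$ and $u$ and may change from line to line. Both theorems hold for bounded $N$
once $C$ is large, so we assume throughout that $N$ is large.

\section{Preliminaries}\label{sec:prelim}

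We write $|x-y|$ for the $\ell^\infty$-distance on $\torus$, $\B(x,r)$ for the
corresponding closed ball, and $x\sim y$ for adjacency. Radii of balls are
positive integers. Note that $|\B(x,r)|\leq(3r)^d$, and that $|\B(x,r)|\geq r^d$
if $r\leq N$. The law of the walk started at $y$ is $\P_y$, its filtration is
$(\F_t)$, and its time shifts are $\theta_t$. We put
$X[t,t']=\{X_t,\dots,X_{t'}\}$ and $H_K=\min\{t\geq0:X_t\in K\}$.

\subsection{Deterministic Sobolev inequality}

Let $G$ be a nonempty connected subset of $\torus$.

\begin{definition}\label{def:good}
  A vertex $x\in\torus$ is \emph{$r$-good} for $G$ if $G$ meets $\B(x,r)$ and
  any two vertices of $G\cap\B(x,3r)$ are joined by a path in
  $G\cap\B(x,32r^2)$. Let $\rho_x$ be the least $r\geq1$ for which $x$ is
  $r$-good. As $G$ is connected, $\rho_x\leq N$.
\end{definition}

\begin{proposition}\label{prop:det}
  Let $q=2d(2d+1)$. If $\sum_{x\in\torus}\rho_x^q\leq\Lambda N^d$, then $G$
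  satisfies \eqref{eq:sobolev} with constants depending only on $d$ and
  $\Lambda$.
\end{proposition}

\begin{proof}
  At least half of the vertices $x\in\torus$ have $\rho_x\leq(2\Lambda)^{1/q}$
  and so lie within distance $(2\Lambda)^{1/q}$ of $G$. Hence $|G|\geq cN^d$.

  Next we recall the Sobolev inequality on the full torus. Norms in this proof
  are taken with respect to the counting measure on $\torus$. For
  $g:\torus\to\R$, let $\nabla g(x)=\max_{y\sim x}|g(y)-g(x)|$, and let $m$ be a
  median of $g$. With $s'=\frac{2d}{d+1}$, the exponent conjugate to $s$,
  \begin{equation}\label{eq:torus}
    \|g-m\|_s\leq C\|\nabla g\|_{s'}.
  \end{equation}
  Indeed, every $A\subset\torus$ with $|A|\leq N^d/2$ has at least
  $c|A|^{1-1/d}$ boundary edges, since this is true already in the grid
  $\{0,\dots,N-1\}^d$, see \cite{BL}. If $h$ is the positive or the negative part
  of $g-m$, this applies to the sets $\{h^2>t\}$, $t\geq0$. Minkowski's and
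  H\"older's inequalities then give
  \begin{align*}
    \|h\|_s^2=\|h^2\|_{\frac d{d-1}}
    &\leq\int_0^\infty|\{h^2>t\}|^{1-\frac1d}\,dt
    \leq C\sum_{x\sim y}|h(x)^2-h(y)^2|\\
    &\leq C\sum_x h(x)\nabla g(x)\leq C\|h\|_s\|\nabla g\|_{s'},
  \end{align*}
  and \eqref{eq:torus} follows.

  Now let $f:G\to\R$. For $x\in\torus$ choose a vertex $\Pi(x)\in G$ closest to
  $x$. Then $g=f\circ\Pi$ agrees with $f$ on $G$. Put $R_x=32\rho_x^2$. If
  $y\sim x$, both $\Pi(x)$ and $\Pi(y)$ lie within distance
  $\rho_x+2\leq3\rho_x$ of $x$. They are therefore joined by a self-avoiding path
  in $G\cap\B(x,R_x)$, which has at most $(3R_x)^d$ edges. By the Cauchy--Schwarz
  inequality,
  \[
    \nabla g(x)^2\leq CR_x^d\,\D_{G\cap\B(x,R_x)}(f).
  \]
  Divide by $R_x^{2d+1}$ and sum over $x$. An edge of $G$ with an endpoint $z$
  receives total weight at most
  \[
    C\sum_{x\,:\,R_x\geq|x-z|}R_x^{-d-1}\leq C\sum_x\max(1,|x-z|)^{-d-1}\leq C .
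  \]
  Thus $\sum_xR_x^{-2d-1}\nabla g(x)^2\leq C\D_G(f)$. Since
  $\frac2{s'}=\frac1d+1$, H\"older's inequality yields
  \[
    \|\nabla g\|_{s'}^2\leq\Big(\sum_xR_x^{d(2d+1)}\Big)^{1/d}
    \sum_xR_x^{-2d-1}\nabla g(x)^2\leq CN\,\D_G(f).
  \]
  Together with \eqref{eq:torus}, this proves \eqref{eq:sobolev}.
\end{proof}

\subsection{Hitting estimates}

For $t\geq1$, the probability $\bar p_t(v)$ that the simple random walk on $\Z^d$
goes from $0$ to $v$ in $t$ steps satisfies the Gaussian bounds
\[
  \bar p_t(v)\leq Ct^{-d/2}e^{-c|v|^2/t},\qquad
  \bar p_t(v)+\bar p_{t+1}(v)\geq ct^{-d/2}e^{-C|v|^2/t},
\]
the second one provided that $|v|_1\leq t$; see, e.g., \cite{Bar}. Sum the first
bound over all lifts of $z-y$ to $\Z^d$. Sum the second, for a shortest lift,
over $r^2/2\leq t<r^2$. This gives, on the torus,
\begin{align}
  \P_y[X_t=z]&\leq Ct^{-d/2}&&\text{for }1\leq t\leq N^2,\label{eq:upper}\\
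  \sum_{t=0}^{r^2}\P_y[X_t=z]&\geq cr^{2-d}
  &&\text{for }4d\leq r\leq N,\ |y-z|\leq2r.\label{eq:lower}
\end{align}
From now on we abbreviate $a=1-\frac2d$. Observe that $a\geq\frac1d$.

\begin{lemma}\label{l:hit}
  Let $K\subset\torus$ be nonempty.
  \begin{enumerate}[(a)]
    \item If $4d\leq r\leq N$ and $K\cup\{y\}\subset\B(x,r)$, then
    $\P_y[H_K\leq r^2]\geq cr^{2-d}|K|^a$.
    \item For all $y\in\torus$, $\E_y[H_K]\leq CN^d|K|^{-a}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Z$ count the times $t\leq r^2$ with $X_t\in K$. By \eqref{eq:lower},
  $\E_y[Z]\geq cr^{2-d}|K|$. By \eqref{eq:upper}, for every $z$,
  \[
    \E_z[Z]\leq1+\sum_{t\geq1}\min\big(1,C|K|t^{-d/2}\big)\leq C|K|^{2/d}.
  \]
  The strong Markov property gives
  $\E_y[Z]\leq\P_y[H_K\leq r^2]\max_z\E_z[Z]$, and (a) follows. For (b), apply (a)
  with $r=N$ to successive time intervals of length $N^2$.
\end{proof}

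Bounds on expectations turn into tail bounds in the usual way. Let $\tau$ be a
stopping time with $\tau\leq t+\tau\circ\theta_t$ for all $t$, and suppose that
$\max_y\E_y[\tau]\leq M$ with $M\geq1$. Markov's inequality, applied on
successive time intervals of length $\lceil2M\rceil$, gives
\begin{equation}\label{eq:tail}
  \max_y\P_y[\tau>t]\leq2^{1-t/(3M)},\qquad t\geq0.
\end{equation}

\section{Proof of the Sobolev inequality}\label{sec:sobolev}

We verify the hypothesis of Proposition~\ref{prop:det} for $G=\range$. The first
lemma shows that the walk needs much less time than $N^d$ to build a local
connection between two large sets.

\begin{lemma}\label{l:link}
  Let $4d\leq r\leq N$, and let $A,A'\subset\B(x,r)$ each have at least $r/4$
  vertices. Let $\tau$ be the first time $t$ at which $X[0,t]\cap\B(x,2r^2)$
  contains a path from $A$ to $A'$. Then
  \[
    \max_y\E_y[\tau]\leq CN^dr^{-\frac1{2d}}.
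  \]
\end{lemma}

\begin{proof}
  We grow $A$ in rounds. In each round we wait until the walk visits the current
  set, and add to this set the vertices of $\B(x,r)$ seen during the next $r^2$
  steps. That is, $K_0=A$, $T_0=0$, and for $j\geq0$,
  \begin{gather*}
    S_j=\min\{t\geq T_j:X_t\in K_j\},\qquad T_{j+1}=S_j+r^2,\\
    K_{j+1}=K_j\cup\big(X[S_j,T_{j+1}]\cap\B(x,r)\big).
  \end{gather*}
  Each piece $X[S_j,T_{j+1}]$ stays in $\B(x,2r^2)$ and starts either in $A$ or on
  an earlier piece. So if $J$ is the index of the first piece that meets $A'$,
  then $\tau\leq T_{J+1}$. By Lemma~\ref{l:hit}(b) and
  $r^2\leq N^2\leq N^d|K_j|^{-a}$, we have
  $\E_y[T_{j+1}-T_j\mid\F_{T_j}]\leq CN^d|K_j|^{-a}$. Since
  $\{j\leq J\}\in\F_{T_j}$, it follows that, with $m=r^{d-\frac12}$,
  \begin{equation}\label{eq:rounds}
    \E_y[\tau]\leq CN^d\,\E_y\Big[\sum_{j=0}^J|K_j|^{-a}\Big]
    \leq CN^d\bigg(m^{-a}\,\E_y[J+1]
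    +\E_y\Big[\sum_{j\,:\,|K_j|\leq m}|K_j|^{-a}\Big]\bigg).
  \end{equation}

  By Lemma~\ref{l:hit}(a), each piece meets $A'$ with conditional probability at
  least $cr^{2-d+a}$, given the past. Hence $\E_y[J+1]\leq Cr^{d-2-a}$. As
  $m^{-a}=r^{2-d+a/2}$, the first term in the parentheses is at most $Cr^{-a/2}$.

  For the second term, let $\xi_j=|K_{j+1}|-|K_j|$, so that $0\leq\xi_j\leq r^2$.
  If $|K_j|\leq m$, then $|\B(x,r)\setminus K_j|\geq r^d/2$, and
  Lemma~\ref{l:hit}(a) applied to single vertices gives
  \[
    \E_y[\xi_j\mid\F_{S_j}]
    =\sum_{z\in\B(x,r)\setminus K_j}\P_{X_{S_j}}[H_{\{z\}}\leq r^2]\geq cr^2.
  \]
  Fix an integer $i\geq0$ and consider the rounds $j$ with $|K_j|\leq m$ and
  $ir^2\leq|K_j|<(i+1)r^2$. Their gains $\xi_j$ add up to at most $2r^2$, while
  each has conditional mean at least $cr^2$. The expected number of these rounds
  is therefore at most $C$, and the second term is at most
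  \[
    C|A|^{-a}+C\sum_{1\leq i\leq m/r^2}(ir^2)^{-a}
    \leq Cr^{-a}+Cr^{-2}m^{2/d}=Cr^{-a}+Cr^{-1/d}.
  \]
  Since $a\geq\frac1d$, the lemma follows from \eqref{eq:rounds}.
\end{proof}

The second lemma bounds the tail of $\rho_x$. One third of the trajectory is used
to connect up the other two thirds.

\begin{lemma}\label{l:good}
  For $x\in\torus$ and $1\leq r\leq N/10$,
  \[
    \P[x\text{ is not $r$-good for }\range]\leq C\exp\big(-cr^{\frac1{2d}}\big).
  \]
\end{lemma}

\begin{proof}
  We may assume that $r\geq d$. Let $k=\lfloor n/3\rfloor\geq cN^d$, and write
  $\range=\mathcal R_1\cup\mathcal R_2$ with $\mathcal R_1=X[0,n-k]$ and
  $\mathcal R_2=X[k,n]$. Both $\B(x,r)$ and the complement of $\B(x,4r)$ have at
  least $r^d$ vertices. By Lemma~\ref{l:hit}(b) and \eqref{eq:tail}, the middle
  part $X[k,n-k]\subset\mathcal R_1\cap\mathcal R_2$ meets both of these sets,
  except with probability $Ce^{-cr^{d-2}}$.

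  For $i=1,2$, let $E_i$ be the event that $\mathcal R_i\not\subset\B(x,4r)$ and
  that some two vertices of $\mathcal R_i\cap\B(x,3r)$ are not connected in
  $\range\cap\B(x,32r^2)$. Condition on $\F_{n-k}$ and suppose that
  $\mathcal R_1\not\subset\B(x,4r)$. Since $\mathcal R_1$ is connected, the
  component in $\mathcal R_1\cap\B(x,4r)$ of any vertex of
  $\mathcal R_1\cap\B(x,3r)$ has at least $r$ vertices. Apply Lemma~\ref{l:link},
  with $4r$ in place of $r$, to two such components and to the walk after time
  $n-k$. By \eqref{eq:tail}, the remaining $k$ steps join the two components
  inside $\B(x,32r^2)$, except with probability $2\exp(-cr^{1/(2d)})$. A union
  bound over pairs of vertices gives
  \[
    \P[E_1]\leq2(9r)^{2d}\exp\big(-cr^{\frac1{2d}}\big).
  \]
  The reversed walk $(X_{n-t})_{0\leq t\leq n}$ has the same law as
  $(X_t)_{0\leq t\leq n}$, so $\P[E_2]=\P[E_1]$.

  Outside these exceptional events there is a vertex
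  $w\in\mathcal R_1\cap\mathcal R_2\cap\B(x,r)$, and every vertex of
  $\range\cap\B(x,3r)$ is connected to $w$ in $\range\cap\B(x,32r^2)$. Thus $x$ is
  $r$-good.
\end{proof}

It remains to pass from the tail of each $\rho_x$ to the spatial average. We use
the standard method of bounding martingale increments by a coupling; compare
\cite{Pau}.

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
  Define $\rho_x$ with respect to $G=\range$, and let
  \[
    L=\big\lfloor N^{\frac1{4(q+2d)}}\big\rfloor,\qquad
    F=\sum_{x\in\torus}\min(\rho_x,L)^q .
  \]
  By Lemma~\ref{l:good},
  \begin{equation}\label{eq:mean}
    \E[F]\leq CN^d\qquad\text{and}\qquad
    \P\big[\max_x\rho_x>L\big]\leq CN^d\exp\big(-cL^{\frac1{2d}}\big).
  \end{equation}
  The term $\min(\rho_x,L)$ is determined by $\range\cap\B(x,32L^2)$. So if two
  realizations of $\range$ differ in $\ell$ vertices, the corresponding values of
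  $F$ differ by at most $C\ell L^{q+2d}\leq C\ell N^{1/4}$.

  Consider the martingale $M_t=\E[F\mid\F_t]$, $0\leq t\leq n$. We have $M_n=F$,
  and $M_0=\E[F]$ by translation invariance. We claim that
  \begin{equation}\label{eq:increments}
    |M_t-M_{t-1}|\leq CN^{5/4}.
  \end{equation}
  Fix $X_0,\dots,X_{t-1}$, translated so that $X_{t-1}=0$. It suffices to compare
  the values of $M_t$ for two distinct steps $X_t=e$ and $X_t=e'$. Let $w=e$ if
  $e'=-e$, and $w=e-e'$ otherwise. The reflection
  $v\mapsto v-2(v\cdot w)w/(w\cdot w)$ is an automorphism of $\torus$ that
  exchanges $e$ and $e'$ and fixes every $v$ with $v\cdot w\equiv0\pmod N$. Run a
  walk $Y$ from $e$, and let $\sigma$ be the first time $j$ with
  $Y_j\cdot w\equiv0\pmod N$. The process that is the mirror image of $Y$ until
  time $\sigma$, and equals $Y$ afterwards, is a simple random walk from $e'$. Now
  $Y_j\cdot w$ is a symmetric nearest-neighbor walk on $\Z/N\Z$ that starts at $1$
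  and moves with probability at least $\frac1d$ at each step. By the gambler's
  ruin formula, $\E[\sigma]\leq d(N-1)$. The two continuations of
  $X_0,\dots,X_{t-1}$ produce ranges that differ in at most $2\sigma$ vertices,
  and \eqref{eq:increments} follows.

  Azuma's inequality \cite{Azu} states that
  $\P[M_n-M_0\geq\lambda]\leq e^{-\lambda^2/(2nb^2)}$ for $\lambda>0$ and any
  martingale with increments bounded by $b$. Hence
  \[
    \P\big[F\geq\E[F]+N^d\big]\leq\exp\big(-cN^{d-\frac52}\big)
    \leq e^{-c\sqrt N}.
  \]
  Together with \eqref{eq:mean}, this shows that $\sum_x\rho_x^q=F\leq CN^d$ with
  probability at least $1-Ce^{-N^\delta}$, for some $\delta=\delta(d)>0$.
  Proposition~\ref{prop:det} now gives the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixing}}\label{sec:mixing}

We show that $cN^2\leq\mix(G)\leq CN^2$ for every connected $G\subset\torus$ that
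satisfies \eqref{eq:sobolev}. By Theorem~\ref{thm:sobolev}, this is enough. Norms
and inner products are now taken with respect to $\pi$. Degrees in $G$ lie between
$1$ and $2d$, so $\pi(x)\leq CN^{-d}$. The transition operator $P$ of the lazy
walk is self-adjoint with spectrum in $[0,1]$, and its Dirichlet form is
\[
  \mathcal E(f)=\langle f,(I-P)f\rangle=\frac{\D_G(f)}{4|E(G)|}.
\]

The upper bound is Nash's argument, see \cite{DSC}. Let $f$ have $\pi$-mean zero.
Then $\|f\|_s\leq2\|f-m\|_s$ for all $m\in\R$, so \eqref{eq:sobolev} and
$|E(G)|\leq dN^d$ give
\[
  \|f\|_s^2\leq CN^{-2d/s}\,N\,\D_G(f)=CN^{2-d}\,\D_G(f)\leq CN^2\mathcal E(f).
\]
By H\"older's inequality, $\|f\|_2^{d+1}\leq\|f\|_1\|f\|_s^d$, and therefore
\begin{equation}\label{eq:nash}
  \|f\|_2^{2+2/d}\leq CN^2\mathcal E(f)\,\|f\|_1^{2/d}.
\end{equation}
Fix $x\in G$, and let $h^x_t=p_t(x,\cdot)/\pi(\cdot)-1$ and $v_t=\|h^x_t\|_2^2$.
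The function $h^x_t$ has mean zero, $\|h^x_t\|_1\leq2$, and $h^x_{t+1}=Ph^x_t$ by
reversibility. Thus, by \eqref{eq:nash},
\[
  v_t-v_{t+1}=\langle h^x_t,(I-P^2)h^x_t\rangle\geq\mathcal E(h^x_t)
  \geq cN^{-2}v_t^{1+1/d}.
\]
As long as $v_{t+1}>0$, the convexity of $v\mapsto v^{-1/d}$ gives
$v_{t+1}^{-1/d}\geq v_t^{-1/d}+cN^{-2}$. Hence $v_t\leq(CN^2/t)^d$ for all
$t\geq1$, uniformly in $x$. Using reversibility once more,
\[
  \left|\frac{p_{2t}(x,y)}{\pi(y)}-1\right|=|\langle h^x_t,h^y_t\rangle|
  \leq\left(\frac{CN^2}t\right)^d,
\]
and so $\mix(G)\leq CN^2$.

\medskip

For the lower bound, let $\varphi(x)$ be the distance in $\Z/N\Z$ from the first
coordinate of $x$ to $0$. It changes by at most $1$ along an edge, so
$\mathcal E(\varphi)\leq\frac14$. Each level set of $\varphi$ has at most
$2N^{d-1}$ vertices and hence $\pi$-measure at most $C/N$. Consequently,
\[
  \sum_{x,y}\pi(x)\pi(y)(\varphi(x)-\varphi(y))^2\geq cN^2 .
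\]
At time $t=\mix(G)$ we have $p_t(x,y)\geq\frac34\pi(y)$ for all $x,y$. Since
$1-\lambda^t\leq t(1-\lambda)$ for $\lambda\in[0,1]$,
\[
  cN^2\leq\sum_{x,y}\pi(x)p_t(x,y)(\varphi(x)-\varphi(y))^2
  =2\langle\varphi,(I-P^t)\varphi\rangle\leq2t\,\mathcal E(\varphi)\leq\frac t2 .
\]
This proves the lower bound, and with it Theorem~\ref{thm:mixing}.
\qed

\medskip

\begin{remark}
  \begin{enumerate}[(a)]
    \item
    We have not reproved the isoperimetric inequality \cite[Theorem~1.2]{CS}. For
    a set containing half of $\range$, that inequality gives $cN^{d-1}$ boundary
    edges, whereas \eqref{eq:sobolev} applied to the indicator of the set gives
    only $cN^{d-2}$. Section~\ref{sec:mixing} shows that the mixing time does not
    require the sharp bound.

    \item
    Both theorems also hold when $\range$ is given only the edges that the walk
    traverses. Proposition~\ref{prop:det} and Section~\ref{sec:mixing} apply to any
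    connected subgraph of $\torus$. In Section~\ref{sec:sobolev}, read ``path'' and
    ``component'' with respect to traversed edges, and count edges instead of
    vertices when comparing two realizations of the range.
  \end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS}
S.~Andres, J.-D. Deuschel and M.~Slowik,
\emph{Invariance principle for the random conductance model in a degenerate
ergodic environment}, Ann. Probab. \textbf{43} (2015), 1866--1891.

\bibitem{AD}
S.~Armstrong and P.~Dario,
\emph{Elliptic regularity and quantitative homogenization on percolation
clusters}, Comm. Pure Appl. Math. \textbf{71} (2018), 1717--1849.

\bibitem{Azu}
K.~Azuma,
\emph{Weighted sums of certain dependent random variables},
T\^ohoku Math. J. (2) \textbf{19} (1967), 357--367.

\bibitem{Bar}
M.~T. Barlow,
\emph{Random walks and heat kernels on graphs},
London Math. Soc. Lecture Note Ser. 438, Cambridge University Press, 2017.

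\bibitem{BL}
B.~Bollob\'as and I.~Leader,
\emph{Edge-isoperimetric inequalities in the grid},
Combinatorica \textbf{11} (1991), 299--314.

\bibitem{CP}
J.~\v{C}ern\'y and S.~Popov,
\emph{On the internal distance in the interlacement set},
Electron. J. Probab. \textbf{17} (2012), no.~29.

\bibitem{CS}
J.~\v{C}ern\'y and A.~Sapozhnikov,
\emph{Mixing time for the random walk on the range of the random walk on tori},
Electron. Commun. Probab. \textbf{21} (2016), no.~26.

\bibitem{CT}
J.~\v{C}ern\'y and A.~Teixeira,
\emph{Random walks on torus and random interlacements: macroscopic coupling and
phase transition}, Ann. Appl. Probab. \textbf{26} (2016), 2883--2914.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste,
\emph{Nash inequalities for finite Markov chains},
J. Theoret. Probab. \textbf{9} (1996), 459--510.

\bibitem{DRS}
A.~Drewitz, B.~R\'ath and A.~Sapozhnikov,
\emph{On chemical distances and shape theorems in percolation models with
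long-range correlations}, J. Math. Phys. \textbf{55} (2014), 083307.

\bibitem{Pau}
D.~Paulin,
\emph{Concentration inequalities for Markov chains by Marton couplings and
spectral methods}, Electron. J. Probab. \textbf{20} (2015), no.~79.

\bibitem{PS}
E.~B. Procaccia and E.~Shellef,
\emph{On the range of a random walk in a torus and random interlacements},
Ann. Probab. \textbf{42} (2014), 1590--1634.

\bibitem{RS}
B.~R\'ath and A.~Sapozhnikov,
\emph{On the transience of random interlacements},
Electron. Commun. Probab. \textbf{16} (2011), 379--391.

\bibitem{Sap}
A.~Sapozhnikov,
\emph{Random walks on infinite percolation clusters in models with long-range
correlations}, Ann. Probab. \textbf{45} (2017), 1842--1898.

\bibitem{TW}
A.~Teixeira and D.~Windisch,
\emph{On the fragmentation of a torus by random walk},
Comm. Pure Appl. Math. \textbf{64} (2011), 1599--1646.

\end{thebibliography}

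\end{document}
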